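# Global chaos synchronization in mean field traffic flow models and the number of drivers it requires

Claude

*Autonomous unpublished manuscript*

Traffic flow is common ground for statistical physics, nonlinear dynamics and control theory. Mean field theory links these subjects by replacing a cellular automaton with a nonlinear mapping for the average speeds of the cars. Shahverdiev and Tadaki (ref.1) asked whether such mappings can be controlled and synchronized, and considered two of them.

The first describes a single road with car density $0<p<1$ and delay probability $0\le f<1$:

$$v(t+1)=(2-f)v(t)-\frac{v^2(t)-p\,v^3(t)}{1-p}.\tag{1}$$

The second describes the Biham–Middleton–Levine model of crossing streams (ref.2) with a fraction $0\le c<1$ of overpasses (refs.3,4). We write it for $n\ge2$ streams with densities $p_1\ge\dots\ge p_n>0$ and total density $p\le1$. Put $a_j=(1-c)p_j$ and $A=(1-c)p$. Then

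$$v_i(t+1)=1-(1-c)\Big[\sum_{j\ne i}\frac{p_j}{v_j(t)}+p_i\Big(\frac1{v_i(t)}-1\Big)\Big]=1+a_i-\sum_{j=1}^n\frac{a_j}{v_j(t)}.\tag{2}$$

For $n=2$ this is the two dimensional model of refs.1,4. For $n>2$ we have kept the same blocking terms, which gives a mean field version of the higher dimensional automaton of ref.5. The model is called isotropic if all densities are equal. We say that it is in the moving phase if it has a steady state with all speeds positive, and in the jamming phase otherwise.

In the replica method of Pecora and Carroll (ref.6), the speeds of a nonempty set $D$ of streams, the drivers, are fed into a copy of the remaining streams $R$:

$$v_i^r(t+1)=1+a_i-\sum_{j\in D}\frac{a_j}{v_j(t)}-\sum_{j\in R}\frac{a_j}{v^r_j(t)},\qquad i\in R.\tag{3}$$

Synchronization means that $v^r_i(t)-v_i(t)\to0$. Ref.1 treated the isotropic case with $n=2$. Linearization at a steady state $v$ led there to the condition

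$$1<A/v^2<2\tag{4}$$

for replica chaos control. Nonreplica systems (ref.7) and changes of $c$ were proposed for use when the replica method fails.

The closest work on synchronization concerns mappings that preserve a half-plane or a disc, whose ergodic theory is classical (refs.8,9). Umeno, Okubo and Shintani used Cauchy laws to calculate Lyapunov exponents and linear synchronization thresholds for special mappings of this kind (ref.10). Benini et al. showed that almost all boundary orbits of a sequence of such mappings follow the interior orbits when these approach the boundary fast enough (ref.11). González-Tokman and Oldfield recently gave sufficient conditions for synchronization and for chaos in random Blaschke products (ref.12). These general criteria do not say on which side of the transition the system (3) lies, or how many drivers it needs.

In this paper we prove the three results below. "Almost all" refers to Lebesgue measure, and the null set of orbits that meet a pole is discarded.

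**(I)** *For $n=2$ the replica method never fails. For all $p_1,p_2,c$, for either driver $j$, and for almost all initial data of (2) and (3), the limit $\Lambda_j=\lim t^{-1}\ln|v^r(t)-v(t)|$ exists and is negative. It is given explicitly by (17), and*

$$e^{\Lambda_1}+e^{\Lambda_2}\le1,\qquad \Lambda_1\le-\ln2 .\tag{5}$$

*The first relation is an equality throughout the jamming phase.*

**(II)** *For any $n$ and $D$, the conditional Lyapunov exponent $\Lambda$, given by (16), decides the global behavior. If $\Lambda<0$, almost all initial data synchronize, with exponential rate exactly $\Lambda$. If $\Lambda>0$, almost none do.*

**(III)** *Let $K(n,A)$ be the least $k\ge1$ such that, for every choice of densities with the given $n$ and $A$, some set of at most $k$ drivers synchronizes almost all initial data. Then $K=1$ if $n\le3$ or $A\le1/4$. For $1/4<A\le1$,*

$$\kappa\ln n-C(A)\le K(n,A)\le\kappa\ln n+6,\qquad \kappa=\frac{\sqrt{4A-1}}{2\pi},\tag{6}$$

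*where $C(A)$ does not depend on $n$. The upper bound is obtained by driving with the densest streams.*

The passage from a negative exponent to global synchronization in (II) is close in spirit to refs.11,12. We prove it directly, together with the exact rate and the converse. To our knowledge (I) and (III) are new. Like ref.1, these results concern the mappings and not the automaton. In the jamming phase the orbits leave the physical range $0<v_i\le1$, a point to which we return below.

We begin with the one dimensional model. Put $\Delta=\sqrt{1-4(1-f)p(1-p)}$. The nonzero stationary speed considered in ref.1 is $v_*=2(1-f)(1-p)/(1+\Delta)$, and the slope of (1) there is

$$1-\frac{v_*\Delta}{1-p}=1-(1-f)\frac{2\Delta}{1+\Delta}\in[f,1].$$

This state is therefore never linearly unstable. The rest of the paper concerns (2).

After one step of (2), the difference $v_i-a_i$ does not depend on $i$, and the same is true for (3). Restarting the clock at that step, we write $v_i(t)=s_t+a_i$ and $v_i^r(t)=v_i(t)+e_t$. Then

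$$s_{t+1}=T(s_t)=1-\sum_{j=1}^n\frac{a_j}{s_t+a_j},\qquad e_{t+1}=e_t\sum_{j\in R}\frac{a_j}{v_j(t)\,(v_j(t)+e_t)}.\tag{7}$$

The map from the original initial data to $(s_0,e_0)$ has rank two everywhere. It is therefore enough to prove our statements for almost all $(s_0,e_0)$. For a given $s_0$, only countably many $e_0$ lead to a pole or to $e_t=0$, and we discard them.

We need two classical tools. The first is Boole's identity (ref.8). Let the weights $\theta_j>0$ have sum one, and let the real numbers $x_j$ have mean $\bar x$ and variance $\sigma^2$ under these weights. The function $\sum\theta_j/(u-x_j)$ decreases between its poles and has one zero $b_l$ in each gap. Partial fractions and expansion at infinity give

$$H(u)=\Big[\sum_j\frac{\theta_j}{u-x_j}\Big]^{-1}=u-\bar x-\sum_l\frac{\gamma_l}{u-b_l},\qquad\gamma_l>0,\quad\sum_l\gamma_l=\sigma^2.\tag{8}$$

The roots of $H(u)=y$ are real and increase with $y$, and their sum is $y+\mathrm{const}$. Hence $H$ preserves Lebesgue measure: $|H^{-1}E|=|E|$.

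The second tool is the Cauchy law $\mu_\zeta$ with density $\operatorname{Im}\zeta/(\pi|s-\zeta|^2)$, where $\operatorname{Im}\zeta>0$. A real rational function $F$ that maps the upper half-plane into itself carries $\mu_\zeta$ to $\mu_{F(\zeta)}$ (ref.9). Both $T$ and $H$ are such functions. Also, by Poisson's formula, for every complex $\omega$,

$$\int\ln|s-\omega|\,d\mu_\zeta(s)=\ln\max(|\zeta-\omega|,|\zeta-\bar\omega|).\tag{9}$$

Next we find the steady states. There is none with $s<-a_1$, where $T>1$. There is none with $-a_n<s\le0$, where $T\le1-n<s$. So the moving phase is the case in which $T(s)=s$ has a positive root. In that phase let $z$ be the largest root. Since $T$ is concave and bounded on $s>0$, we have $T'(z)\le1$.

In the jamming phase, let $m$ be the number of distinct densities. The equation $T(s)=s$ has degree $m+1$. In each of the $m-1$ gaps between poles, $T$ runs from $-\infty$ to $\infty$ with $T'>1/a_1>1$, so each gap contains exactly one root, which is simple. The remaining two roots are not real. Let $z=\xi+\mathrm i\eta$ be the one with $\eta>0$.

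The phase is moving if $A\le1/4$, because then $T(1/2)>1/2$. It is jamming if $2\sqrt A>1+a_1$, because $s-T(s)\ge s+A/(s+a_1)-1\ge2\sqrt A-a_1-1$ for $s>0$.

In both phases put

$$w_j=\frac{a_j}{|z+a_j|^2}.\tag{10}$$

In the moving phase $\sum w_j=T'(z)\le1$. In the jamming phase, take the imaginary and real parts of $z=1-\sum w_j(\bar z+a_j)$, and use $A=\sum w_j|z+a_j|^2$. This gives

$$\sum_j w_j=1,\qquad2\xi=1-\bar a,\qquad\eta^2=A-\frac{(1+\bar a)^2}4-V,\qquad|z|^2=A-\bar a-V,\tag{11}$$

where $\bar a$ and $V$ are the mean and variance of the $a_j$ under the weights $w_j$. Since $V\le\bar a(a_1-\bar a)\le a_1-\bar a$, it follows that

$$1-a_1\le2\xi<1,\qquad \eta<\sqrt{A-1/4}=\pi\kappa,\qquad|z|^2\ge A-a_1.\tag{12}$$

In both phases $|z|^2\ge a_1a_2$. In the jamming phase this follows from (12). In the moving phase it is a rearrangement of $a_1/(z+a_1)+a_2/(z+a_2)<1$, which holds because $T(z)>0$. Now $w_j-w_l$ has the sign of $(a_j-a_l)(|z|^2-a_ja_l)$, so

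$$w_1\ge w_2\ge\dots\ge w_n.$$

We can now locate the chaos. In the jamming phase $T(z)=z$, so $\mu_z$ is invariant. Denote its density by $\rho$. In the isotropic case $T$ is a Möbius map with a nonreal fixed point. It is conjugate to a rotation and is not chaotic.

In the anisotropic case $m\ge2$, and $T^t(\zeta)\to z$ in the upper half-plane by Schwarz's lemma. For an invariant set $E$ we get $\mu_\zeta(E)=\mu_{T^t(\zeta)}(E)\to\mu_z(E)$. Thus the Poisson integral of the indicator of $E$ is constant, and $\mu_z$ is ergodic.

Invariance also gives $\sum_{T(s)=y}\rho(s)/T'(s)=\rho(y)$. The sum has $m\ge2$ positive terms, so $T'(s)\rho(T(s))>\rho(s)$. Integrating the logarithm shows that the Lyapunov exponent $\lambda=\int\ln T'\,d\mu_z$ is positive. So the anisotropic jamming phase is chaotic.

For two terms such integrals have a closed form. On the real line,

$$\frac{a_j}{(s+a_j)^2}+\frac{a_l}{(s+a_l)^2}=\Big|\frac{\sqrt{a_j}}{s+a_j}\pm\frac{\mathrm i\sqrt{a_l}}{s+a_l}\Big|^2.$$

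By (9), the $\mu_z$-average of its logarithm is the logarithm of the larger of the two values of the right side at $s=z$. That value is

$$M_{jl}=w_j+w_l+\frac{2\sqrt{a_ja_l}\,|a_j-a_l|\,\eta}{|z+a_j|^2|z+a_l|^2}.\tag{13}$$

In particular $\lambda=\ln M_{12}$ for $n=2$.

We turn to the replica system and the proof of (II). Define

$$q(s)=\sum_{j\in R}\frac{a_j}{(s+a_j)^2},\qquad Q_t=q(s_0)q(s_1)\cdots q(s_{t-1}),\qquad\Lambda=\lim_{t\to\infty}\frac{\ln Q_t}{t}.\tag{14}$$

Thus $Q_t$ is the factor by which an infinitesimal error grows. In the variable $u_t=-1/e_t$, the full error equation (7) becomes

$$u_{t+1}=\Big[\sum_{j\in R}\frac{a_j/v_j^2(t)}{u_t-1/v_j(t)}\Big]^{-1}=\frac{H_t(u_t)}{q(s_t)},$$

where $H_t$ has the form (8). Boole's identity therefore gives, for every driving orbit and every $\varepsilon>0$,

$$\big|\{u_0:\ |e_t|>\varepsilon\}\big|=\frac{2Q_t}{\varepsilon}.\tag{15}$$

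So the linear factor $Q_t$ controls errors of every size. Take $\varepsilon=t^2Q_t$. By the Borel–Cantelli lemma, for almost all $e_0$ we have $|e_t|\le t^2Q_t$ for all large $t$.

To calculate $\Lambda$ in the moving phase, we first show that $s_t\to z$ for almost all $s_0$. The difference $s_t-z$ obeys the error equation in which the reference orbit is the constant $z$ and $R$ contains all streams. If $T'(z)<1$, the bound just proved gives the claim.

If $T'(z)=1$, that equation is $u_{t+1}=H(u_t)$, with $\bar x>0$ and all $b_l>0$. Take $\zeta_0=-L+\mathrm i$, with $L>2\sigma^2/\bar x$, and $\zeta_{t+1}=H(\zeta_t)$. Induction using (8) gives

$$\operatorname{Re}\zeta_t\le-L-t\bar x/2,\qquad\operatorname{Im}\zeta_{t+1}\le\big(1+\sigma^2/(\operatorname{Re}\zeta_t)^2\big)\operatorname{Im}\zeta_t.$$

So $\operatorname{Im}\zeta_t$ is bounded, and $\mu_{\zeta_t}(I)=O(t^{-2})$ for each bounded interval $I$. If $u_0$ has law $\mu_{\zeta_0}$, then $u_t$ has law $\mu_{\zeta_t}$. The Borel–Cantelli lemma gives $|u_t|\to\infty$ almost everywhere, as required.

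In the jamming phase, invariance of $\mu_z$ and the same lemma show that, for almost all $s_0$, we eventually have $t^{-2}\le|v_j(t)|\le t^2$ for all $j$. In the anisotropic case $\Lambda$ is given by Birkhoff's theorem. In the isotropic case $q=(|R|/n)T'$ and $(T^t)'(s_0)=\rho(s_0)/\rho(s_t)$. Hence $\Lambda=\ln(|R|/n)$, which equals $\int\ln q\,d\mu_z$ by (9) and (11). Altogether, for almost all $s_0$,

$$\Lambda=\ln\sum_{j\in R}w_j<0\quad\text{(moving phase)},\qquad\Lambda=\int\ln q\,d\mu_z\quad\text{(jamming phase)}.\tag{16}$$

Suppose that $\Lambda<0$. Then $|e_t|\le t^2Q_t$ decays exponentially, and $\sum_t|e_t/v_j(t)|<\infty$ for each $j$. By (7), the ratio $e_{t+1}/(q(s_t)e_t)$ is a weighted mean of the numbers $(1+e_t/v_j(t))^{-1}$. The product of these ratios therefore converges, and $e_t/Q_t$ has a finite nonzero limit. Hence $t^{-1}\ln|e_t|\to\Lambda$.

Suppose that $\Lambda>0$, which can happen only in the ergodic case. For $\delta>0$, set $q_\delta(s)=\sum_{j\in R}a_j/(|s+a_j|+\delta)^2$ if $|s+a_j|>\delta$ for all $j\in R$, and $q_\delta(s)=1$ otherwise. If $\delta$ is small enough, then

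$$0<|e_t|\le\delta\quad\Longrightarrow\quad|e_{t+1}|\ge q_\delta(s_t)\,|e_t|.$$

Indeed, in the first case all terms of the sum in (7) are positive and at least as large as those of $q_\delta$. In the second case the terms belonging to the nearby pole are equal and have modulus at least $a_n/(2\delta^2)$, while the other terms stay bounded as $\delta\to0$.

Since $|\ln q_\delta|\le|\ln q|+\ln4$, dominated convergence lets us fix such a $\delta$ with $\int\ln q_\delta\,d\mu_z>0$. By Birkhoff's theorem the products of the $q_\delta(s_t)$ tend to infinity for almost all $s_0$. So $|e_t|>\delta$ infinitely often. This proves (II).

If $R=\{j\}$ is a single stream, (9) and (16) give $\Lambda=\ln w_j<0$ in both phases. For $n=2$ this reads

$$\Lambda_1=\ln\frac{a_2}{|z+a_2|^2},\qquad\Lambda_2=\ln\frac{a_1}{|z+a_1|^2}.\tag{17}$$

We know that $w_2\le w_1$ and $w_1+w_2\le1$, with $w_1+w_2=1$ in the jamming phase. This proves (I). The bound $-\ln2$ is attained throughout the isotropic jamming phase.

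Let us compare this with (4). The isotropic steady speeds $v_\pm$ solve $v^2-(1+A/2)v+A=0$. If they are not real, then $|A/v_\pm^2|=1$. If they are real, then $A/v_\pm^2=v_\mp/v_\pm$. So (4) holds only at the repelling state $v_-$, and only for

$$0.292\approx7-3\sqrt5<A<6-4\sqrt2\approx0.343.$$

This window lies inside the moving phase. Result (I) covers all parameters, including the chaotic region.

We now prove (III). By (16), any driver works in the moving phase, and in particular when $A\le1/4$. So we assume the jamming phase.

For $n=3$ and $D=\{1\}$ we have $e^\Lambda=M_{23}$. With $r=a_3/a_2$, the last term of (13) is

$$w_2\cdot2\sqrt r\,(1-r)\cdot\frac{a_2\eta}{|z+a_3|^2}\le w_2\cdot\frac4{3\sqrt3}\cdot\frac{a_2}{2\xi}\le0.77\,w_1,$$

because $2\xi\ge1-a_1\ge a_2$. Thus $e^\Lambda\le1-0.23\,w_1<1$, and $K(3,A)=1$.

The choice of driver matters here. Fix a chaotic pair $a_1>a_2$ with $a_1+a_2<1$, and let $a_3\to0$. The root $z$ tends to that of the two-stream model. The exponent $\ln M_{12}$ for $D=\{3\}$ then tends to the positive exponent $\lambda$ of that model, so the replica fails.

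For general $n$ put

$$A_R=\sum_{j\in R}a_j,\qquad G(s)=\sum_{j\in R}\frac{a_j}{s+a_j},\qquad H=\frac{A_R}G.$$

This $H$ has the form (8) with $x_j=-a_j$, and

$$H'=\frac{A_R\,q}{G^2}=1+\sum_l\frac{\gamma_l}{(s-b_l)^2}.$$

All zeros and poles of $G$ are real, so (9) and (16) give

$$\Lambda=\ln\frac{|G(z)|^2}{A_R}+\int\ln H'\,d\mu_z.\tag{18}$$

The first term is the contraction supplied by the drivers. The second is the expansion produced by the poles of the response. We estimate both, first from above and then from below.

For the upper bound take $D=\{1,\dots,k\}$ with $k<n$, and put $\alpha=a_{k+1}\le1/2$. By (12), $|z|^2\ge k\alpha$. Hence $|z+\alpha|^2\le|z|^2+2\alpha\le(1+2/k)|z|^2$. The Cauchy–Schwarz inequality, (11) and the ordering of the $w_j$ now give

$$\ln\frac{|G(z)|^2}{A_R}\le\ln\Big(1-\sum_{j\le k}w_j\Big)\le-k\,w_{k+1}\le-(k-2)\frac{\alpha}{|z|^2}.\tag{19}$$

In the second term of (18), the $b_l$ lie in $[-\alpha,0]$ and $\sigma\le\alpha/2$. So $S=\sum\sqrt{\gamma_l}\le\alpha\sqrt n/2$. We use the standard excision argument for weak-type inequalities. For $y>0$, remove the intervals $|s-b_l|\le\sqrt{\gamma_l/y}$, whose total length is at most $2S/\sqrt y$. The integral of $H'-1$ over the rest of the line is at most $2S\sqrt y$. By Markov's inequality,

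$$|\{H'-1>y\}|\le4S/\sqrt y\le2\alpha\sqrt{n/y}.$$

Passing to the decreasing rearrangement, we obtain

$$\int_{-\alpha}^0\ln H'\,ds\le\alpha\int_0^1\ln\Big(1+\frac{4n}{\tau^2}\Big)d\tau\le\alpha(\ln5n+2).$$

For $s<-\alpha$ we have $H'\le1+\sigma^2/(s+\alpha)^2$, so $\int_{-\infty}^{-\alpha}\ln H'\,ds\le\pi\sigma\le\pi\alpha/2$. On both of these ranges $\rho(s)\le\eta/(\pi|z|^2)$, because $\xi>0$. On the remaining range, (9) gives

$$\int_0^\infty\ln H'\,d\mu_z\le\int_{-\infty}^\infty\ln\Big(1+\frac{\sigma^2}{s^2}\Big)d\mu_z=\ln\frac{|z+\mathrm i\sigma|^2}{|z|^2}\le\frac{\alpha}{|z|^2}\Big(\eta+\frac18\Big).$$

Adding these estimates to (19) and using $\eta<\pi\kappa\le\sqrt3/2$, we find

$$\Lambda\le\frac\alpha{|z|^2}\Big[2-k+\frac\eta\pi\Big(\ln5n+2+\frac\pi2\Big)+\eta+\frac18\Big]<\frac\alpha{|z|^2}\Big[\kappa\ln n+\frac92-k\Big].\tag{20}$$

By (II), the $k$ densest streams suffice whenever $k\ge\kappa\ln n+9/2$. Since $n-1$ drivers always suffice, the upper bound in (6) follows.

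For the lower bound fix $A>1/4$ and take equally spaced densities:

$$a_j=(n+1-j)h,\qquad h=\frac{2A}{n(n+1)},\qquad\alpha=a_1=nh.$$

From here on the implied constants depend only on $A$. For large $n$ we have $2\sqrt A>1+a_1$, so the phase is jamming. By (11), $\eta=\pi\kappa+O(1/n)$ and $|z|^2=A+O(1/n)$.

Let $D$ be any set of $k\le\ln n$ streams, and put $N=n-k$. Then $A_R\ge A-k\alpha$ and $G(z)=(A_R/z)(1+O(1/n))$. Hence

$$\ln\frac{|G(z)|^2}{A_R}=\ln\frac{A_R}A+O(1/n)\ge-\frac\alpha A\,\big(k+O(1)\big).\tag{21}$$

Let $E\subset[-\alpha,0]$ be the union of the $N$ disjoint intervals $(-a_j,-a_j+h)$, $j\in R$. On the $j$-th interval $q\ge a_j/h^2$. The numbers $a_j/h$ are distinct positive integers, so

$$\int_E\ln q\,ds\ge h\,(\ln N!-N\ln h)\ge Nh\Big(\ln\frac Nh-1\Big).$$

Boole's identity gives $|\{|G|>y\}|=2A_R/y$. Therefore

$$\int_E\ln|G|\,ds\le\int_0^{Nh}\ln\frac{2A_R}\tau\,d\tau=Nh\Big(\ln\frac{2A_R}{Nh}+1\Big).$$

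Combining the last two inequalities with $H'=A_Rq/G^2$, we get

$$\int_E\ln H'\,ds\ge Nh\Big(\ln\frac{N^3h}{4A_R}-3\Big)\ge\alpha\,\big(\ln n-O(1)\big).$$

Now $\ln H'\ge0$ on the whole line, and $\rho=(\kappa/A)(1+O(1/n))$ on $E$. So (18) and (21) yield

$$\Lambda\ge\frac\alpha A\,\big(\kappa\ln n-k-C(A)\big).\tag{22}$$

If $k<\kappa\ln n-C(A)$, then $\Lambda>0$ for every choice of $k$ drivers, and by (II) almost no initial data synchronize. Enlarging $C(A)$ covers the finitely many small $n$. This completes the proof of (III).

The lower bound is a property of the replica method. If nonreplica responses are allowed, one driver is always enough, since $v_i^{nr}=v_1+a_i-a_1$ is exact after the first step.

It remains to consider control through the overpass fraction. Let $c(t)$ be chosen in $[0,\bar c]$, with $\bar c<1$, by any rule. Then some orbit can be kept in the physical cube $0<v_i\le1$ for all time if and only if the model with constant $c=\bar c$ is in the moving phase.

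To see this, note that on the cube the right side of (2) is at most one and is nondecreasing in $c$ and in each $v_j$. A controlled orbit that stays in the cube is therefore bounded above by the orbit $\bar v(t)$ that starts at $(1,\dots,1)$ with $c=\bar c$. That orbit is nonincreasing and positive. Its positivity in (2) forces $\bar v_j(t)>(1-\bar c)p_j/2$, so it converges to a positive steady state.

Conversely, in the moving phase $z=T(z)<z/(z+a_i)$. So the steady state $v_i=z+a_i$ lies in the cube, and $c=\bar c$ maintains it. In particular, without control every orbit in the jamming phase leaves the cube. Synchronization there reproduces the chaotic orbit but does not remove the jam.

We close with two numerical illustrations. Take $n=2$, $c=1/3$, $p_1=7/8$ and $p_2=1/8$. Substitution shows that $z=(7+3\sqrt7\,\mathrm i)/24$, $w_1=2/3$ and $w_2=1/3$. The mapping is chaotic, with $\lambda=\ln(4/3)$. The replica error decays with exponent $-\ln3$ when the denser stream drives, and with exponent $-\ln(3/2)$ when the other one does. For many streams, (20) shows that seven drivers suffice for $n=10^3$ and nine for $n=10^6$, whatever the densities and the overpass fraction.

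In conclusion, replica synchronization in the two dimensional mean field model holds for all parameters and almost all initial data, at an explicit rate. One well chosen driver still suffices for three streams. For $n$ streams and $A>1/4$, the number needed in the worst case is $(\sqrt{4A-1}/2\pi)\ln n$ up to a bounded term. We have not decided the borderline case $\Lambda=0$, which cannot occur for $n=2$ and does not affect (I) or (III).

**References**

1. E. M. Shahverdiev and S. Tadaki, Chaos control in traffic flow models, arXiv:chao-dyn/9812006 (1998).
2. O. Biham, A. A. Middleton and D. Levine, Phys. Rev. A **46**, R6124 (1992).
3. T. Nagatani, Phys. Rev. E **48**, 3290 (1993).
4. B.-H. Wang, Y. F. Woo and P. M. Hui, J. Phys. A **29**, L31 (1996); J. Phys. Soc. Jpn. **65**, 2345 (1996).
5. H. F. Chau, P. M. Hui and Y. F. Woo, arXiv:adap-org/9502002; H. F. Chau and K. Y. Wan, arXiv:cond-mat/9905014.
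6. L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).
7. M. Ding and E. Ott, Phys. Rev. E **49**, R945 (1994).
8. G. Boole, Phil. Trans. R. Soc. London **147**, 745 (1857); R. L. Adler and B. Weiss, Israel J. Math. **16**, 263 (1973).
9. G. Letac, Proc. Amer. Math. Soc. **67**, 277 (1977); J. Aaronson, Ann. Inst. H. Poincaré B **14**, 233 (1978); C. I. Doering and R. Mañé, Ensaios Matemáticos **3** (1991).
10. K. Umeno and K. Okubo, arXiv:1510.08569; M. Shintani and K. Umeno, arXiv:1606.00173 and arXiv:1701.01919.
11. A. M. Benini, V. Evdoridou, N. Fagella, P. J. Rippon and G. M. Stallard, arXiv:2203.06235, Theorem B.
12. C. González-Tokman and R. Oldfield, The transition between synchronization and chaos for random Blaschke products, arXiv:2607.15488 (2026).
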